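\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title[A short proof of the Han--Jitomirskaya bounds]{A short proof of the quantum dynamical bounds of Han and Jitomirskaya}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Han and Jitomirskaya that derive vanishing of dynamical exponents from positivity of the Lyapunov exponent, for Schr\"odinger operators with piecewise H\"older potentials over zero entropy maps with polynomially small discrepancy. The proof rests on Birkhoff's theorem, a counting argument and an inequality for two matrices in $SL(2,\C)$. It needs neither a Furman-type uniform upper bound on the cocycle nor the criteria of Killip--Kiselev--Last and Damanik--Tcheremchantsev. It also shows that, for Lipschitz maps, the zero entropy assumption can be dropped.
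\end{abstract}

\maketitle

\section{Introduction}

A positive Lyapunov exponent does not by itself prevent a wavepacket from spreading quickly. It does force slow spreading once the underlying dynamics equidistributes fast enough. For rough potentials the most general result of this kind is due to Han and Jitomirskaya \cite{HJ}. In this paper we prove their two main theorems by an elementary argument, under weaker assumptions.

Throughout, $\M$ is a closed Riemannian manifold of dimension $d$ and total volume $1$, $f$ is a volume preserving homeomorphism of $\M$, and $\phi:\M\to\R$ is piecewise H\"older (see Section \ref{secholder}). For $\theta\in\M$ consider the operator on $\ell^2(\Z)$
\begin{equation}
(H_\theta u)(j)=u(j+1)+u(j-1)+\phi(f^j\theta)u(j).
\end{equation}
Put $a_\theta(j,t)=|\langle e^{-itH_\theta}\delta_0,\delta_j\rangle|^2$. The whole wavepacket is measured by the moments $\langle |X|^p_\theta(t)\rangle=\sum_j(1+|j|)^pa_\theta(j,t)$, $p>0$, and by their growth exponents
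\[
\beta^+_\theta(p)=\limsup_{t\to\infty}\frac{\ln\langle |X|^p_\theta(t)\rangle}{p\ln t},\qquad
\beta^-_\theta(p)=\liminf_{t\to\infty}\frac{\ln\langle |X|^p_\theta(t)\rangle}{p\ln t}.
\]
To measure its slow part, let
\begin{align*}
P_{\theta,T}(R)&=\frac2T\int_0^\infty e^{-2t/T}\sum_{|j|\le R}a_\theta(j,t)\,dt,\\
R_{\theta,T}(\tau)&=\inf\{R\ge1: P_{\theta,T}(R)+P_{f\theta,T}(R)>\tau\},
\end{align*}
where the restriction $R\geq 1$ only serves to avoid $\ln 0$, and set
\[
\overline{\xi_\theta}=\lim_{\tau\to0}\limsup_{T\to\infty}\frac{\ln R_{\theta,T}(\tau)}{\ln T},\qquad
\underline{\xi_\theta}=\lim_{\tau\to0}\liminf_{T\to\infty}\frac{\ln R_{\theta,T}(\tau)}{\ln T}.
\]
All four exponents are nonnegative.

For circle rotations, Damanik and Tcheremchantsev \cite{DT1,DT2} deduced vanishing of $\beta^\pm$ from positivity of the Lyapunov exponent when $\phi$ is a trigonometric polynomial, with an arithmetic condition in the case of $\beta^+$. Jitomirskaya and Mavi \cite{JM} treated piecewise H\"older $\phi$ and the exponents $\xi$. In \cite{HJ} the rotation is replaced by a map subject to two conditions.

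The first condition is $V(f)=V(f^{-1})=0$. Here $V=\max_{1\le l\le d}V_l$,
\[
V_l(f)=\sup_{\sigma\in C^\infty([0,1]^l,\M)}\ \limsup_{n\to\infty}\frac1n\ln\Vol_l(f^n\circ\sigma),
\]
and $\Vol_l$ is $l$-dimensional volume with multiplicity, so that $\Vol_1$ is length. This is the form in which zero topological entropy enters \cite{HJ}. The second condition concerns the isotropic discrepancy
\[
J_N(\theta)=\sup_{G}\Big|\frac1N\#\{0\le j<N: f^j\theta\in G\}-\Vol(G)\Big|,
\]
where $G$ runs over geodesically convex sets. One says that the isotropic discrepancy of $f$ is \emph{weakly $\delta$-bounded} if $\sup_\theta J_N(\theta)\le N^{-\delta}$ for infinitely many $N$, and \emph{strongly $\delta$-bounded} if this holds for all large $N$.

Write $\mu_\theta$ for the spectral measure of the pair $(H_\theta,\delta_0)$, $\nu=\int\mu_\theta\,d\theta$ for the density of states measure, and $L(E)$ for the Lyapunov exponent \eqref{lyap}. The following are Theorems 1.1 and 1.2 of \cite{HJ}.

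\begin{thm}[Han--Jitomirskaya]\label{xi}
Let $f$ be uniquely ergodic with $V(f)=V(f^{-1})=0$, and let $L>0$ on a Borel set $U$ with $\nu(U)>0$. Almost every $\theta$ satisfies $(\mu_\theta+\mu_{f\theta})(U)>0$, and for every such $\theta$:
\begin{itemize}
\item $\underline{\xi_\theta}=0$ if the isotropic discrepancy is weakly $\delta$-bounded for some $\delta>0$;
\item $\overline{\xi_\theta}=0$ if it is strongly $\delta$-bounded for some $\delta>0$.
\end{itemize}
\end{thm}

\begin{thm}[Han--Jitomirskaya]\label{beta}
Let $f$ be uniquely ergodic with $V(f)=V(f^{-1})=0$, and let $L$ be continuous and positive on $\R$. For every $\theta\in\M$ and $p>0$:
\begin{itemize}
\item $\beta^-_\theta(p)=0$ if the isotropic discrepancy is weakly $\delta$-bounded for some $\delta>0$;
\item $\beta^+_\theta(p)=0$ if it is strongly $\delta$-bounded for some $\delta>0$.
\end{itemize}
\end{thm}

We obtain both from one statement about a single orbit. In place of zero entropy it assumes only that, for some $\Lambda\ge2$ and $0<\alpha\le1$,
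\begin{equation}\label{H}
\dist(f^ix,f^iy)\le\Lambda^{i+1}\dist(x,y)^\alpha\qquad(i\ge0,\ x,y\in\M).
\end{equation}

\begin{rem}\label{remH}
Every Lipschitz map, and so every diffeomorphism, trivially satisfies \eqref{H}. Since \cite{HJ} does not specify the regularity of $f$, we check in Appendix A that $V(f)=V(f^{-1})=0$ implies \eqref{H} for any homeomorphism. The appendix is not needed for Lipschitz $f$.
\end{rem}

\begin{thm}\label{main}
Let $f$ be ergodic and satisfy \eqref{H}. Fix $\theta\in\M$. Suppose there are $0<\eta\le1$, $C<\infty$ and an infinite set $\cN\subset\N$ such that
\begin{equation}\label{NC}
\#\{|j|\le N: f^j\theta\in B_r(y)\}\le CNr^d\qquad(N\in\cN,\ r=N^{-\eta},\ y\in\M).
\end{equation}
Then for every $q\ge3$, as $N\to\infty$ in $\cN$:
\begin{enumerate}
\item $\displaystyle\inf_{N^2\le T\le N^q}P_{\theta,T}(N)\ge\mu_\theta(\{L>0\})-o(1)$;
\item if $L$ is continuous and positive on $\R$, then for every $p>0$,
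\[
\sup_{0\le t\le N^q}\langle|X|^p_\theta(t)\rangle\le(1+N)^p+o(1).
\]
\end{enumerate}
\end{thm}

Let us explain where the simplification comes from. The task is to find, within distance $N$ of the origin, a barrier that damps solutions by an arbitrarily large power of $N$. In \cite{HJ}, as in \cite{JM}, the barrier is one transfer matrix whose length is a \emph{large} multiple of $\ln N$. Its norm has to survive a change of phase of size $N^{-c}$, and this calls for nearly sharp perturbation estimates. They come from zero entropy and from the extension \cite[Theorem 3.1]{JM} of Furman's uniform upper bound \cite{F} to discontinuous cocycles. The criteria of \cite{KKL} and \cite{DT1,DT2} then give the dynamical bounds.

We use blocks whose length is a \emph{small} multiple of $\ln N$. For these the trivial perturbation estimate is enough, and it shows that all but $o(N)$ of the blocks along the orbit have typical norm. Hence there are arbitrarily long runs of consecutive typical blocks, and such a run is a barrier. The outcome is one resolvent estimate, Lemma \ref{key}, from which both parts of Theorem \ref{main} follow directly.

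Several of the devices are borrowed. Comparing the scales $n$ and $2n$ is the idea behind the avalanche principle of Goldstein and Schlag \cite{GS}. Our Lemma \ref{three} is an elementary substitute for that principle, and we iterate it as one iterates over good boxes in multiscale analysis \cite{FS}. Locating a barrier through a count of bad boxes is the approach of Jitomirskaya and Liu \cite{JL}, based on Bourgain's sublinear bound. Cutting the resolvent at a well chosen site goes back to \cite{DT1,JSB}. The Plancherel formula is used in the spirit of \cite{KKL}, and the contour integral is taken from \cite{DT2}.

Later papers \cite{JL,JP,SS,Liu} treat long-range operators or obtain power-logarithmic bounds; see \cite{LW} for recent references. They start from quantitative large deviation or Green's function estimates, which the hypotheses above do not provide. Our count of bad blocks needs no rate. Apart from \cite{HJ}, we know of no earlier proof of Theorems \ref{xi} and \ref{beta} in their full generality.

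\begin{rem}
The applications to shifts and skew-shifts in \cite{HJ} require, in addition, arithmetic estimates for those particular maps. We do not revisit these estimates.
\end{rem}

Section 2 collects definitions and standard facts. Section 3 states the key lemma and derives Theorems \ref{xi}--\ref{main} from it. The lemma is proved in Section 4.

\section{Preparation}

The letters $c,C$ denote positive constants independent of the scale $N$. Integrals over $\M$ are taken with respect to volume.

\subsection{Riemannian manifolds}
By compactness, for all small $r$ and all $y\in\M$ the geodesic ball $B_r(y)$ is geodesically convex and
\begin{equation}\label{ball}
cr^d\le\Vol(B_r(y))\le Cr^d.
\end{equation}

\subsection{Piecewise H\"older functions}\label{secholder}
As in \cite{HJ}, this means that $\phi$ is a finite sum $\sum_i\chi_{S_i}\phi_i$, where each $\phi_i$ is H\"older on $\M$ with exponent $0<\gamma\le1$ and each $\partial S_i$ is a smooth hypersurface. Let $\Gamma=\bigcup_i\partial S_i$. Each $\chi_{S_i}$ is constant on any ball that misses $\Gamma$, so
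\begin{equation}\label{holder}
|\phi(x)-\phi(y)|\le C\dist(x,y)^\gamma\quad\text{if }\dist(x,y)<\dist(y,\Gamma).
\end{equation}
Since $\Gamma$ is a finite union of compact hypersurfaces,
\begin{equation}\label{tube}
\Vol\{y:\dist(y,\Gamma)\le\rho\}\le C\rho.
\end{equation}

\subsection{Cocycles and Lyapunov exponent}
For $z\in\C$ and $n\ge1$ let
\[
A(x,z)=\begin{pmatrix}z-\phi(x)&-1\\1&0\end{pmatrix},\qquad A_n(x,z)=A(f^{n-1}x,z)\cdots A(x,z).
\]
Write $\vec u(j)=(u(j),u(j-1))^T$. If $(H_\theta-z)u$ vanishes at $j,\dots,j+n-1$, then
\begin{equation}\label{transfer}
\vec u(j+n)=A_n(f^j\theta,z)\vec u(j).
\end{equation}
These matrices have determinant $1$, hence Euclidean operator norm at least $1$. Set
\begin{equation}\label{lyap}
\lambda_n(x,z)=\frac1n\ln\|A_n(x,z)\|\ge0,\qquad L(E)=\inf_{n}\int_\M\lambda_n(x,E)\,dx.
\end{equation}
The infimum is also the limit, by subadditivity. As an infimum of continuous functions, $L$ is Borel.

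\subsection{Spectral measure and density of states}\label{secspec}
The vectors $\delta_0,\delta_1$ form a cyclic pair for $H_\theta$, with spectral measures $\mu_\theta,\mu_{f\theta}$. Thus $(\mu_\theta+\mu_{f\theta})(U)>0$ if and only if $\chi_U(H_\theta)\ne0$. This property of $\theta$ is $f$-invariant, because $H_{f\theta}$ is unitarily equivalent to $H_\theta$. If $\nu(U)>0$ it holds on a set of positive volume, hence almost everywhere when $f$ is ergodic.

\section{Key lemma and proofs of Theorems \ref{xi}--\ref{main}}

\subsection{Confinement of the resolvent}
Let $Q_N$ be the orthogonal projection onto the sites $|j|>N$. For $z\notin\spec H_\theta$ put $u_z=(H_\theta-z)^{-1}\delta_0$.

\begin{lemma}\label{key}
Let $f,\theta,\cN$ be as in Theorem \ref{main}. Let $K\subset\R$ be a compact set such that $L|_K$ is continuous and positive, and let $s>0$. For all large $N\in\cN$,
\[
\|Q_Nu_z\|\le\frac{N^{-s}\,\|u_z\|}{\dist(z,\spec H_\theta)}\qquad\text{whenever }\dist(z,K)\le\frac1N,\ z\notin\spec H_\theta.
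\]
\end{lemma}

The proof is given in Section \ref{secproof}.

\subsection{Proof of Theorem \ref{main}}
(1) By Lusin's theorem there is a compact $K\subset\{L>0\}$ with $L|_K$ continuous and $\mu_\theta(K)$ as close to $\mu_\theta(\{L>0\})$ as we wish. Let $N^2\le T\le N^q$ and $z=x+i/T$. If $\dist(x,K)\le1/(2N)$, Lemma \ref{key} with $s=q+1$ gives $\|Q_Nu_z\|\le\|u_z\|/N$. Since $u_z=i\int_0^\infty e^{itz}e^{-itH_\theta}\delta_0\,dt$, the Plancherel formula and the spectral theorem yield
\begin{align*}
P_{\theta,T}(N)&=\frac1{\pi T}\int_\R\big(\|u_z\|^2-\|Q_Nu_z\|^2\big)\,dx\\
&\ge\frac{1-N^{-2}}{\pi T}\int_K\int_{|x-E|\le\frac1{2N}}\frac{dx}{(x-E)^2+T^{-2}}\,d\mu_\theta(E)\\
&=(1-N^{-2})\,\frac2\pi\arctan\Big(\frac T{2N}\Big)\,\mu_\theta(K).
\end{align*}
The last expression tends to $\mu_\theta(K)$, uniformly in $T\ge N^2$.

(2) Let $D=\sup|\phi|+3$, $K=[-D,D]$ and $0\le t\le N^q$. On the boundary of the rectangle $|\operatorname{Re}z|\le D$, $|\operatorname{Im}z|\le N^{-q}$ we have $|e^{-itz}|\le e$ and $\dist(z,\spec H_\theta)\ge N^{-q}$, so also $\|u_z\|\le N^q$. Cauchy's formula on this contour and Lemma \ref{key} with $s=(p+2)q$ give
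\[
\|Q_Ne^{-itH_\theta}\delta_0\|=\frac1{2\pi}\Big\|\oint e^{-itz}Q_Nu_z\,dz\Big\|\le CN^{-pq}.
\]
For $|j|>6DN^q$ we expand the exponential. Since $\langle H_\theta^m\delta_0,\delta_j\rangle=0$ for $m<|j|$,
\[
a_\theta(j,t)^{1/2}\le\sum_{m\ge|j|}\frac{(Dt)^m}{m!}\le e^{eDt-|j|}\le e^{-|j|/2}.
\]
Splitting the moment at $|j|=N$ and $|j|=6DN^q$, we get
\[
\langle|X|^p_\theta(t)\rangle\le(1+N)^p+CN^{pq}N^{-2pq}+\sum_{|j|>6DN^q}(1+|j|)^pe^{-|j|},
\]
and the last two terms tend to $0$. \qed

\subsection{Proofs of Theorems \ref{xi} and \ref{beta}}
The map $f$ is ergodic, and it satisfies \eqref{H} by Remark \ref{remH}. We may assume $\delta\le1$. Let $\cN$ consist of the large $N$ with $\sup_\theta J_N(\theta)\le N^{-\delta}$, and let $r=N^{-\delta/d}$. Three blocks of $N$ consecutive integers cover $[-N,N]$, so by \eqref{ball} the count in \eqref{NC} is at most $3N(\Vol(B_r(y))+N^{-\delta})\le CNr^d$. Thus Theorem \ref{main} applies to every phase, with the same $\cN$.

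Fix $q\ge3$. In the weak case consider the times $T=N^q$, $N\in\cN$. In the strong case consider all large $T$, and put $N=\lceil T^{1/q}\rceil\in\cN$. In both cases $N^2\le T\le N^q$ and $\ln N/\ln T\to1/q$.

If $0<\tau<(\mu_\theta+\mu_{f\theta})(U)$, part (1) at $\theta$ and $f\theta$ gives $R_{\theta,T}(\tau)\le N$ at these times, once they are large. Under the hypotheses of Theorem \ref{beta}, part (2) gives $\langle|X|^p_\theta(T)\rangle\le2N^p$. So each exponent in question is at most $1/q$, and $q$ is arbitrary. The statement about almost every $\theta$ was proved in Section \ref{secspec}. \qed

\section{Proof of Lemma \ref{key}}\label{secproof}

Increase $\Lambda$ in \eqref{H} so that $\|A(x,z)\|\le\Lambda$ for $x\in\M$ and $\dist(z,K)\le1$. Then $0\le\lambda_n(x,z)\le\ln\Lambda$ for such $z$.

\subsection{Most blocks have typical norm}
We show this first in the sense of volume, and then along the orbit of $\theta$.

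\begin{lemma}\label{mean}
As $n\to\infty$, $\int_\M|\lambda_n(x,E)-L(E)|\,dx\to0$ uniformly in $E\in K$.
\end{lemma}

\begin{proof}
By compactness it suffices to show that $F_n=\lambda_n(\cdot,E_n)-L(E_n)$ tends to $0$ in $L^1$ whenever $E_n\to E$ in $K$. We begin with a standard subadditivity estimate. Fix $m$. Cut the product $A_n$ into blocks of length $m$ starting in a given residue class modulo $m$, and two end pieces of length less than $m$. Averaging over the $m$ classes gives
\[
\lambda_n(x,E_n)\le\frac1n\sum_{i=0}^{n-1}\lambda_m(f^ix,E_n)+\frac{2m\ln\Lambda}n.
\]
Now $\lambda_m(\cdot,E_n)\to\lambda_m(\cdot,E)$ uniformly, so by Birkhoff's theorem the right side tends to $\int\lambda_m(y,E)\,dy$ for a.e.\ $x$. Taking the infimum over $m$ and using $L(E_n)\to L(E)$, we get $\limsup F_n\le0$ a.e. Hence $\int F_n^+\to0$ by bounded convergence. But $\int F_n\ge0$ by \eqref{lyap}, so $\int|F_n|\le2\int F_n^+\to0$.
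\end{proof}

\begin{lemma}\label{orbit}
Let $\kappa=\alpha\gamma\eta/(5\ln\Lambda)$, and let $n=n(N)\to\infty$ satisfy $n\le2\kappa\ln N$. As $N\to\infty$ in $\cN$,
\[
\frac1N\sum_{|j|\le N}|\lambda_n(f^j\theta,z)-L(E)|\to0
\]
uniformly in $E\in K$ and $|z-E|\le1/N$.
\end{lemma}

\begin{proof}
Put $r=N^{-\eta}$, $\rho=\Lambda^nr^\alpha$ and $\varepsilon=\Lambda^n(\rho^\gamma+N^{-1})$. Since $\Lambda^n\le r^{-2\alpha\gamma/5}$, both $n\rho$ and $\varepsilon$ tend to $0$. Let
\[
W=\{y:\dist(f^iy,\Gamma)\le\rho\text{ for some }0\le i<n\}.
\]
As $f$ preserves volume, \eqref{tube} gives $\Vol(W)\le Cn\rho\to0$.

Suppose $\dist(x,y)<r$. By \eqref{H}, $\dist(f^ix,f^iy)\le\rho$ for $0\le i<n$. If $y\notin W$, then \eqref{holder} and telescoping give $\|A_n(x,z)-A_n(y,E)\|\le Cn\varepsilon$. Both matrices have norm at least $1$, so $|\lambda_n(x,z)-\lambda_n(y,E)|\le C\varepsilon$. Therefore, whether or not $y\in W$,
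\[
|\lambda_n(x,z)-L(E)|\le h(y):=|\lambda_n(y,E)-L(E)|+C\varepsilon+\chi_W(y)\ln\Lambda.
\]
Take $x=f^j\theta$, average over $y\in B_r(x)$, and sum over $j$. By \eqref{ball} and \eqref{NC}, the quantity in the lemma is at most
\[
\frac C{Nr^d}\int_\M h(y)\,\#\{|j|\le N:f^j\theta\in B_r(y)\}\,dy\le C\int_\M h(y)\,dy.
\]
This tends to $0$ uniformly, by Lemma \ref{mean}.
\end{proof}

\subsection{An inequality for two matrices}

\begin{lemma}\label{three}
For $A,B\in SL(2,\C)$ and $v\in\C^2$,
\[
\|BA\|\,\|v\|\le\|A\|\,\|Bv\|+\|B\|\,\|A^{-1}v\|.
\]
\end{lemma}

\begin{proof}
Let $v,w$ be unit vectors and write $Aw=\zeta v+w'$ with $w'\perp v$. Then $|\zeta|\le\|A\|$ and
\[
\|w'\|=|\det(v,Aw)|=|\det(A^{-1}v,w)|\le\|A^{-1}v\|.
\]
Now use $BAw=\zeta Bv+Bw'$ and maximize over $w$.
\end{proof}

\subsection{A run of typical blocks is a barrier}
We now prove Lemma \ref{key}. Let $\ell=\min_KL>0$ and $n=\lfloor\kappa\ln N\rfloor$, and fix an integer $k>2s/(\kappa\ell)$. Given $z$, write $u=u_z$ and choose $E\in K$ with $|z-E|\le1/N$. All estimates below are uniform in $z$.

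Call a site $j$ \emph{good} if the three numbers
\[
\lambda_n(f^{j-n}\theta,z),\qquad\lambda_n(f^j\theta,z),\qquad\lambda_{2n}(f^{j-n}\theta,z)
\]
are within $\ell/6$ of $L(E)$, and \emph{bad} otherwise. At a good site, the matrices $A=A_n(f^{j-n}\theta,z)$ and $B=A_n(f^j\theta,z)$ satisfy
\[
\frac{\max(\|A\|,\|B\|)}{\|BA\|}\le e^{n(L(E)+\ell/6)-2n(L(E)-\ell/6)}\le e^{-n\ell/2}.
\]
If also $|j|>n$, then $B\vec u(j)=\vec u(j+n)$ and $A^{-1}\vec u(j)=\vec u(j-n)$ by \eqref{transfer}. Lemma \ref{three} then gives
\begin{equation}\label{step}
\|\vec u(j)\|\le2e^{-n\ell/2}\max\big(\|\vec u(j-n)\|,\|\vec u(j+n)\|\big).
\end{equation}

By Lemma \ref{orbit} for $n$ and $2n$, and Markov's inequality, only $o(N)$ of the sites $|j|\le N-n$ are bad. Consider the progressions $\{b+in:|i|<k\}$ with integer $b\in[N/3,2N/3]$. For large $N$ they all lie in $(n,N-n]$, and each bad site belongs to fewer than $2k$ of them. Since $k$ is fixed, one of them consists of good sites only. Starting at its center $b$ and applying \eqref{step} $k$ times, we obtain, for large $N\in\cN$,
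\[
\|\vec u(b)\|\le(2e^{-n\ell/2})^k\|u\|\le CN^{-k\kappa\ell/2}\|u\|\le\tfrac12N^{-s}\|u\|.
\]
In the same way, $\|\vec u(a)\|\le\frac12N^{-s}\|u\|$ for some integer $a\in[-2N/3,-N/3]$.

Let $v$ be equal to $0$ on $[a,b-1]$ and to $u$ elsewhere. Since $(H_\theta-z)u=\delta_0$,
\[
(H_\theta-z)v=u(b)\delta_{b-1}-u(b-1)\delta_b+u(a-1)\delta_a-u(a)\delta_{a-1}.
\]
Consequently
\[
\|Q_Nu\|\le\|v\|\le\frac{\|\vec u(a)\|+\|\vec u(b)\|}{\dist(z,\spec H_\theta)}\le\frac{N^{-s}\|u\|}{\dist(z,\spec H_\theta)},
\]
which proves Lemma \ref{key}. \qed

\section*{Appendix A}

\subsection*{Proof of \eqref{H} for non-Lipschitz maps}
Let $f$ be a homeomorphism with $V(f)=V(f^{-1})=0$. We claim that for some integer $k\geq 1$,
\begin{equation}\label{claim}\tag{A.1}
\dist(f^nx,f^ny)\le e^n\dist(x,y)^{1/k}\qquad(n\ge k,\ x,y\in\M).
\end{equation}
The same then holds for $f^{-1}$ with some $k'$. Writing $f^i=f^{i+m}\circ f^{-m}$ with $m=\max(k,k')$ gives \eqref{H}, with $\Lambda=e^{2m}$ and $\alpha=1/(kk')$.

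To prove the claim we thread a smooth curve through a sequence of counterexamples, a classical device (cf.\ \cite{B}). Suppose that for every $k$, \eqref{claim} fails at some $n_k\ge k$, $x_k$, $y_k$. Put $r_k=\dist(x_k,y_k)>0$ and $m_k=\lceil r_k^{-1/k}\rceil$. The left side of \eqref{claim} is bounded, so $m_k\to\infty$. Also $r_k\le(m_k-1)^{-k}$ for large $k$, so $r_km_k^l\to0$ for every $l\ge0$.

Along a subsequence, $x_k$ and $y_k$ converge to a common point. Use a chart onto $\R^d$ with this point as origin. Let $\psi$ be smooth, supported in $(-1,2)$ and equal to $1$ on $[0,1]$, and set
\[
c_k(t)=\psi(t)\big(x_k+(y_k-x_k)\sin^2(\pi m_kt)\big),\qquad -1\le t\le2.
\]
Along the subsequence, $c_k\to0$ in every $C^l$ norm. Fix disjoint intervals $I_1,I_2,\dots$ in $[0,1]$. Choose $k_1<k_2<\cdots$ so that $c_{k_l}$, reparametrized affinely on $I_l$ and extended by zero, has $C^l$ norm at most $2^{-l}$. The sum of these curves is a $C^\infty$ curve $\sigma$. For each $k=k_l$ it travels from $x_k$ to $y_k$ at least $m_k$ times, so
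\[
\Vol_1(f^{n_k}\circ\sigma)\ge m_k\dist(f^{n_k}x_k,f^{n_k}y_k)\ge e^{n_k}.
\]
Thus $V_1(f)\ge1$, a contradiction. \qed

\end{document}
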